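# From Contact Networks to Continuum Elasticity: Two-Sided Bounds for Jammed Frictional Disks

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Mean-field theory makes the stiffness of a disk packing proportional to the trace of the fabric tensor, but this estimate is only an upper bound. We prove a lower bound of the same form, in compression and in shear, for disks that rotate freely. It holds for every jammed packing with a bounded size ratio, no nearly flat void corners, and no large cluster of disks that avoid all triangular voids. The constant is explicit and independent of the number and arrangement of the disks. Isolated violations of these conditions are allowed for. The proof yields an exact local formula for the strain and a continuum limit without couple stress. A roller bearing shows that the condition on clusters cannot be dropped.

## 1 INTRODUCTION

A continuum theory of granular matter needs elastic moduli, and one would like to obtain them from the contact network. Luding (2001), building on Lätzel et al. (2000), averaged discrete element data for sheared frictional disks. He found that the ratio of stress to elastic deformation follows the trace of the fabric tensor $\mathbf F$, for the volumetric parts and, near the shear band, for the deviatoric parts. The deformation used there is a best fit to the contact deformations. For equal normal and tangential springs, the definitions make the stress a fixed multiple of this fit times $\mathbf F$, whatever the packing. The observation therefore leaves open how strongly a packing resists an imposed strain.

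Upper bounds on the true moduli follow from uniform strain (Bathurst & Rothenburg 1988) and its local refinements (Kruyt & Rothenburg 2004). Lower bounds are known for disks that cannot rotate (Kruyt & Rothenburg 2002), and for the bulk modulus in terms of measured contact forces (Agnolin & Roux 2007). We know of no lower bound on the shear modulus of general disordered packings of rotating disks. The rotations matter, since they account for nearly all the tangential relaxation (Agnolin & Kruyt 2007).

Simulations show that the shear modulus vanishes at frictionless jamming (O'Hern et al. 2003) and stays finite with tangential springs (Otsuki & Hayakawa 2017). The discrete Korn inequalities that could prove such a statement assume a triangulated network (Berezhnyy & Berlyand 2006), or have constants that depend on a fixed repeating structure (Schmidt & Steinbach 2022).

The aim of this paper is to prove, for the bulk modulus $B$ and the shear modulus $G$ of jammed packings,

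$$
c\,\min(k_n,k_t)\,\mathrm{tr}\,\mathbf F\;\le\; B,\,G\;\le\;\frac{\max(k_n,k_t)}{2\pi}\,\mathrm{tr}\,\mathbf F ,
$$

where $c>0$ depends only on three local geometric parameters. Neither randomness nor generic positions are assumed.

Section 2 sets up the model and section 3 the tensorial quantities. The rotations are eliminated in section 4, and section 5 shows that this elimination succeeds in jammed packings. Section 6 contains the bounds, the counterexample and the continuum limit.

## 2 FROM CONTACTS TO VOIDS

### 2.1 *The Model System*

Consider a periodic packing of non-overlapping disks $p$ with centers $x_p$ and radii $a_p\in[a/\beta,a]$. The cell has area $V$ and may contain any number of disks. Unrestricted sums run over one cell.

A contact $c$ joins disks $p$ and $q$ at the point $x_c$. It has branch vector $l_c=x_q-x_p$, unit normal $n_c$ and tangent $t_c=Jn_c$, where $J$ is the rotation by $90^\circ$. The branch vectors divide the plane into polygons, called *voids*. We assume that these are bounded and simple, so rattlers and dangling parts have been removed.

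A small translation $u_p$ and rotation $\theta_p$ give the rigid displacement field $w_p(x)=u_p+\theta_pJ(x-x_p)$. The contact deformation is $\delta_c=w_q(x_c)-w_p(x_c)$ and the rolling angle is $\varphi_c=\theta_q-\theta_p$. Thus

$$
w_q(x)-w_p(x)=\delta_c+\varphi_cJ(x-x_c). \tag{1}
$$

The force increment is $f_c=k_n(\delta_c\cdot n_c)n_c+k_t(\delta_c\cdot t_c)t_c$, and there is no rolling resistance. We write $k=\min(k_n,k_t)>0$. As usual in incremental elasticity, contacts neither open nor slide, and terms of the order of the prestress are neglected (Agnolin & Roux 2007).

### 2.2 *Compatibility*

Orient the contacts of a void $v$ along its boundary and add Eq. (1). This gives the known compatibility condition (Kruyt 2003)

$$
\sum_{c\in v}\big[\delta_c+\varphi_cJ(x-x_c)\big]=0\qquad\text{for all }x. \tag{2}
$$

Two voids are one *step* apart if they share a contact.

## 3 MACROSCOPIC TENSORIAL QUANTITIES

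### 3.1 *Fabric and Stiffness*

The fabric tensor is

$$
\mathbf F=\frac{\pi}{V}\sum_c(a_p^2+a_q^2)\,n_c\otimes n_c .
$$

A displacement has the symmetric strain $\varepsilon$ if $u_p-\varepsilon x_p$ and $\theta_p$ are periodic. A skew part can always be removed by a global rotation. The stiffness tensor is defined by

$$
\varepsilon:\mathbb C:\varepsilon=\min\frac1V\sum_c f_c\cdot\delta_c ,
$$

with the minimum taken over all such displacements. We set $4B=\mathbf I:\mathbb C:\mathbf I$ and $4G=\sum_{j=1,2}\eta_j:\mathbb C:\eta_j$, where $\eta_1,\eta_2$ are orthonormal traceless symmetric tensors.

The trial field $u_p=\varepsilon x_p$, $\theta_p=0$ and the inequality $|l_c|^2\le2(a_p^2+a_q^2)$ give the mean-field bounds

$$
B\le\frac{k_n}{2\pi}\,\mathrm{tr}\,\mathbf F,\qquad G\le\frac{k_n+k_t}{4\pi}\,\mathrm{tr}\,\mathbf F. \tag{3}
$$

### 3.2 *Strain*

Assign to each void a point $y_v$, periodically but not necessarily inside the void. For a contact oriented from $p$ to $q$, let $y_c^+$ and $y_c^-$ be the points of the voids on its left and right. Let $\bar y_c$ be their midpoint, and put $h_c=J^T(y_c^+-y_c^-)$. The following is a form of the strain formula of Kruyt & Rothenburg (1996) and Bagi (1996).

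**Lemma 1.** *For every choice of the points $y_v$,*

$$
\varepsilon=\frac1V\sum_c\mathrm{sym}\Big\{\big[\delta_c+\varphi_cJ(\bar y_c-x_c)\big]\otimes h_c\Big\}. \tag{4}
$$

*Proof.* Let $\tau$ be a constant symmetric tensor. By Eq. (1), contracting the sum with $\tau$ gives

$$
\sum_c\int_{y_c^-}^{y_c^+}(w_q-w_p)\cdot\tau J^T\,dx .
$$

Each integral is independent of the path, because $\mathrm{div}(\tau w)=0$ for a rigid field $w$. Moving one point $y_v$, with its periodic images, changes the total by an integral of the left side of Eq. (2), hence not at all.

We may therefore take $y_v$ inside $v$ and let the paths form the planar dual of the contact network. Each dual cell contains one center $x_p$. The field equal to $w_p$ on the cell of $p$ differs from $\varepsilon x$ by a periodic field, so its mean symmetric gradient is $\varepsilon$. This gradient consists only of the jumps across the paths. The sum above therefore equals $V\tau:\varepsilon$. ∎

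## 4 ROTATIONAL DEGREES OF FREEDOM

### 4.1 *Locking of Contacts*

The angles $\varphi_c$ in Eq. (4) cost no energy by themselves, so they must be controlled through Eq. (2). That condition supplies three scalar equations per void.

Fix $m$ and $\kappa>0$. A void is *regular* if it has at most $m$ contacts and any three of its contact points form a triangle with all altitudes at least $\kappa a$. Its diameter is then at most $ma$.

Initially all contacts are *free*. In each round, every regular void with at most three free contacts is *resolved*, and all its contacts become *locked*. The connected sets of voids that are still unresolved after $D$ rounds are called *holes*. The free contacts are exactly those between two voids of a hole.

The first round locks the regular triangles, in line with the known frustration of rotations on odd loops (Rivier 2006). Related merging rules identify rigid clusters (Heroy et al. 2018; Liu et al. 2019). Here a quantitative version is needed.

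### 4.2 *Rolling Inequality*

**Lemma 2.** *After $D$ rounds, the rolling angle of a locked contact is a linear function of the $\delta_d$ on resolved voids within $D-1$ steps of one of its voids. With $\Lambda=1+6m^3/\kappa^2$,*

$$
\sum_{c\ \rm locked}\big(|\delta_c|^2+a^2\varphi_c^2\big)\le\Lambda^D\sum_{c\ \rm locked}|\delta_c|^2. \tag{5}
$$

*Proof.* Let $v$ be resolved in round $t+1$, and let $c$ be one of its free contacts. Choose two further contacts $c',c''$ of $v$ that include all its other free ones. Put $x=x_{c'}$ in Eq. (2), and project on the line through $x_{c'}$ and $x_{c''}$.

The angles $\varphi_{c'}$ and $\varphi_{c''}$ drop out. The coefficient of $\varphi_c$ has magnitude equal to an altitude, hence at least $\kappa a$. The remaining angles are already locked and have coefficients of magnitude at most $ma$. Solving for $\varphi_c$ proves the first claim by induction.

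The Cauchy–Schwarz inequality gives

$$
a^2\varphi_c^2\le\frac{m^3}{\kappa^2}\Big(\sum_{d\in v}|\delta_d|^2+\sum_{d\in v\ \text{locked by round }t}a^2\varphi_d^2\Big).
$$

Let $X_t$ be the left side of Eq. (5) with only the angles locked by round $t$ included. Each void locks at most three new contacts, and each contact belongs to two voids. Hence $X_{t+1}-X_t\le6m^3\kappa^{-2}X_t$, which proves Eq. (5). ∎

Suppose that all holes are bounded. Take $y_v\in v$ for resolved voids, and one common point of the hole for all voids of a hole. Then $h_c=0$ on free contacts, and Lemma 2 eliminates the remaining angles from Eq. (4).

The result is an exact formula for the strain in terms of the contact deformations alone, with locally computed coefficients. Unlike the best fit, it requires no assumption of uniform strain.

## 5 RESULTS

### 5.1 *Jammed Packings*

A packing is *jammed* if no finite set of disks can be given velocities $u_p$, not all zero and with all other disks at rest, such that $(u_q-u_p)\cdot n_c\ge0$ at every contact. This is the frictionless notion, and it describes dense samples assembled without friction.

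Only sets within a distance $Dma$ of a point will be used, with $D$ given below. The results thus also apply to every packing that is collectively jammed in a sufficiently large periodic cell.

In a jammed packing all void angles are below $\pi$. A *roller* is a disk that is not a corner of any triangular void, and a *roller cluster* is a connected component of rollers. Fix $\alpha>0$ and an integer $L\ge1$. A void is *exceptional* if

- one of its angles lies outside $[\alpha,\pi-\alpha]$, or
- one of its corners belongs to a roller cluster of more than $L$ disks.

From now on, for jammed packings, $m=\lfloor2\pi/\alpha\rfloor$ and $\kappa=\beta^{-1}\sin\alpha$.

**Lemma 3.** *A void with all angles in $[\alpha,\pi-\alpha]$ is regular.*

*Proof.* The void is convex. Its exterior angles are at least $\alpha$ and add up to $2\pi$, so it has at most $m$ sides.

Given three contact points, let $x_c$ be the one at the largest angle of their triangle. Its altitude is the smallest, and the foot lies on the opposite side. Measure heights from the line carrying $l_c$. The two contact points next to $x_c$ along the void have height at least $(a/\beta)\sin\alpha$. Along a convex boundary the height first rises and then falls, so all other contact points obey the same bound. So does the foot of the altitude, whereas $x_c$ has height zero. ∎

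### 5.2 *Constraint Counting*

The central step turns jamming into a sparsity property of the voids. For a finite set $S$ of voids, let $e(S)$ be the number of contacts shared by two voids of $S$.

**Lemma 4.** *In a jammed packing, let $S$ be a finite nonempty set of voids, none triangular or exceptional. Then*

$$
e(S)<\Big(2-\frac1{3L+2}\Big)|S|. \tag{6}
$$

*Proof.* Draw the part of the dual graph spanned by $S$. It has $|S|$ vertices and $e=e(S)$ edges. Each bounded face contains at least one disk center. Let $b_1$ of these faces contain exactly one center, and $b_2$ more than one. Euler's formula gives

$$
b_1+b_2\ge e-|S|+1 .
$$

A contact between disks in different faces is one of the $e$ contacts. We also use the fact that $r$ homogeneous linear inequalities in $d\ge1$ unknowns have a nonzero solution unless $r\ge d+1$.

First, move the disks of each bounded face as one rigid body, with all others at rest. The center velocities have $2b_1+3b_2$ independent parameters, and only the $e$ contacts can open or close. Jamming therefore requires

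$$
e\ge2b_1+3b_2 .
$$

Second, a disk that is alone in its face has all its voids in $S$, so it is a roller. These $b_1$ disks split into connected groups of $n\le L$ disks. By jamming, each group takes part in at least $2n+1\ge(2+1/L)n$ contacts. All of these are among the $e$ contacts, and different groups share none. Hence

$$
e\ge(2+1/L)\,b_1 .
$$

Together the two counts give

$$
b_1+b_2=\frac{2b_1+3b_2}{3}+\frac{b_1}{3}\le\frac{3L+1}{6L+3}\,e .
$$

Euler's formula now yields $e\,(3L+2)/(6L+3)<|S|$, which is Eq. (6). ∎

### 5.3 *Number of Rounds*

Let $D$ be the least positive integer with

$$
\exp\frac{D-1}{6L+4}>2\beta^2m^2D^2 . \tag{7}
$$

It satisfies $D=O(L\log(\beta mL))$. The next proof is a local version of the peeling of sparse graphs (Barenboim & Elkin 2010).

**Theorem 1.** *In a jammed packing, a void is resolved after $D$ rounds unless an exceptional void lies within $D-1$ steps of it.*

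*Proof.* Suppose that $v$ is unresolved after $D$ rounds, with no exceptional void within $D-1$ steps. For $1\le t\le D$, let $S_t$ be the set of voids within $D-t$ steps of $v$ that are unresolved after $t$ rounds. These sets are nested and contain $v$. Their voids are regular by Lemma 3. None is triangular, because regular triangles are resolved in the first round.

A void of $S_{t+1}$ has survived round $t+1$, so it shares at least four contacts with voids of $S_t$. By Lemma 4,

$$
4|S_{t+1}|\le2e(S_t)<4\Big(1-\frac1{6L+4}\Big)|S_t| .
$$

The voids of $S_1$ lie within a circle of radius $Dma$. Each contains disk sectors of total angle at least $\pi$, and so has area at least $\pi a^2/(2\beta^2)$. Thus $|S_1|\le2\beta^2m^2D^2$. Eq. (7) then gives $|S_D|<1$, a contradiction. ∎

## 6 MATERIAL PARAMETERS

### 6.1 *Bulk and Shear Stiffness*

A locked contact separates a resolved void from another resolved void or from a hole. Let $\rho_c$ be the largest of $a$ and the diameters of these two regions, and put

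$$
R=\frac1{Va^2}\sum_{c\ \rm locked}\rho_c^4 .
$$

**Theorem 2.** *(a) For any packing, jammed or not, and any $m,\kappa,D$ for which the holes are bounded,*

$$
\varepsilon:\mathbb C:\varepsilon\ge\frac{k\,|\varepsilon|^2}{8\Lambda^DR}. \tag{8}
$$

*(b) For a jammed packing without exceptional voids, with $D$ from Eq. (7) and $c=(16\beta^2m^5\Lambda^D)^{-1}$, one has $\varepsilon:\mathbb C:\varepsilon\ge2ck\,\mathrm{tr}\,\mathbf F\,|\varepsilon|^2$. In particular,*

$$
ck\le\frac{B}{\mathrm{tr}\,\mathbf F}\le\frac{k_n}{2\pi},\qquad ck\le\frac{G}{\mathrm{tr}\,\mathbf F}\le\frac{k_n+k_t}{4\pi}. \tag{9}
$$

*Proof.* (a) Choose the points $y_v$ as in section 4.2. Then $|h_c|\le2\rho_c$ and $|\bar y_c-x_c|\le\rho_c$, so Eq. (4) gives

$$
V|\varepsilon|\le\frac2a\sum_{c\ \rm locked}\rho_c^2\big(|\delta_c|+a|\varphi_c|\big).
$$

By the Cauchy–Schwarz inequality and Eq. (5),

$$
V|\varepsilon|^2\le8R\Lambda^D\sum_{c\ \rm locked}|\delta_c|^2 .
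$$

Since $f_c\cdot\delta_c\ge k|\delta_c|^2$, Eq. (8) follows.

(b) By Theorem 1 there are no holes, so $\rho_c\le ma$. A cell contains at most $\beta^2V/(\pi a^2)$ disks, and by planarity at most three contacts per disk. Hence $R\le\beta^2m^4$. No disk has more than $m$ contacts, so $\mathrm{tr}\,\mathbf F\le m$. Insert these estimates in Eq. (8), and use Eq. (3) for the upper bounds. ∎

Thus any $k_t>0$ gives a shear modulus that stays finite as the system grows, even at the frictionless isostatic point.

Large amorphous samples will contain some exceptional voids. Theorem 1 confines the holes to their neighborhoods, and Eq. (8) then involves only the fourth moment $R$ of the hole sizes. The proof uses the springs only on locked contacts. Weak or slipping contacts can therefore be included by declaring their voids exceptional and never resolving them.

### 6.2 *Torque Resistance*

A measure of the resistance to relative rotation is

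$$
\mu=\min\frac{\sum_cf_c\cdot\delta_c}{\sum_c\varphi_c^2},
$$

with the minimum taken over all displacements with some $\varphi_c\neq0$. Consider a packing as in Theorem 2(b), in which no disk touches its own periodic image. Eq. (5) bounds $\mu$ from below, and the rotation of a single disk bounds it from above:

$$
\Lambda^{-D}ka^2\le\mu\le k_ta^2 .
$$

The network thus generates a rolling stiffness that is absent from the contact law.

### 6.3 *Roller Bearings*

Counter-rotating layers occur in shear bands (Åström et al. 2000; Luding 2001). They also show that the dependence on $L$ is real. A packing is called *strictly jammed* if its only non-closing periodic motions are rigid, even when the cell may deform with $\mathrm{tr}\,\varepsilon\le0$.

**Theorem 3.** *There are fixed $\alpha,\beta,A$ with the following property. For each $n\ge3$ there is a jammed and strictly jammed packing, with no exceptional voids for $L=3n$, whose stiffness in simple shear is at most $A\max(k_n,k_t)/n$.*

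*Proof.* A *wall* consists of two adjacent rows of a triangular packing of disks of diameter $\sqrt2$. A *layer* consists of three rows of disks of unit diameter, centered at

$$
(j\sqrt2,\,0),\qquad\big((j+\tfrac12)\sqrt2,\,1/\sqrt2\big),\qquad(j\sqrt2,\,\sqrt2),\qquad j\in\mathbb Z .
$$

Stack walls and layers alternately, so that each disk of an outer row touches one wall disk vertically. The voids are triangles, squares and house-shaped pentagons.

Below and above every $n$-th disk of the middle row, insert a *plug* into the pentagon. This is a disk on the symmetry axis that touches the two wall disks and the two outer-row disks. It exists by continuity. Midway between the two rows of centers the wall disks are nearer to the axis point, and at the level of the outer row the outer-row disks are nearer. The plug clears the middle disk.

Only finitely many void shapes occur, all strictly convex, which fixes $\alpha$ and $\beta$. The plugs create triangles that cut each layer into roller clusters of fewer than $3n$ disks.

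*Equilibrium forces.* Put compressive forces $1$ on the vertical contacts, $1/\sqrt2$ within the layers, and $1/\sqrt3$ on the slanted wall contacts. They are balanced and give a diagonal stress whose vertical component is the larger. A suitable positive force along the wall rows makes the stress isotropic.

A small symmetric compression of a pair of plugs is balanced by lowering the forces on the sides of their two pentagons. This local change does not affect the mean stress. Hence all contacts carry positive forces in equilibrium under a pressure. By virtual work, a non-closing motion keeps every $\delta_c\cdot n_c=0$ if it has finite support, or if it is periodic with $\mathrm{tr}\,\varepsilon\le0$.

*Jamming.* The walls are triangulated, so in such a motion they move rigidly. For finite support they are at rest. A rightmost moving disk of a layer would then have two non-parallel contacts with resting disks, which is impossible. The plugs are held by the walls.

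For a periodic motion, subtract the common rotation of the walls. Let $(X,Y)$ be the translation of a wall relative to the one below. The straight diagonals of the layer form zigzag chains. Along a chain, the horizontal displacement changes by $-Y$ at each crossing of the layer, so periodicity forces $Y=0$. The lower plugs then fix the horizontal displacement of the chains to $0$, and the upper plugs fix it to $X$. Thus $X=0$, and the motion is rigid.

*Soft shear.* Translate the $i$-th layer horizontally by $is$, and the walls below and above it by $(i\mp\frac12)s$. Let the plugs follow their walls. Rotate the disks of the outer rows by $-s$ and those of the middle row by $s$. This is a simple shear of size proportional to $s$. Only the four contacts between plugs and layer are deformed in a cell, each by $O(s)$. The cell area is proportional to $n$, which proves the bound. ∎

### 6.4 *Continuum Limit*

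Consider any sequence of packings as in Theorem 2(b), with the unit square as cell, fixed $\alpha,\beta,L,k_n,k_t$, and $a\to0$. Triangulate the voids by diagonals, and let $\tilde u$ be the piecewise affine interpolation of the $u_p$. The rescaled voids form a compact family of strictly convex polygons, so the triangles are uniformly non-degenerate.

For a periodic load $g\in H^{-1}$ with zero resultant, equilibrium means

$$
\sum_cf_c\cdot\delta_c'=\langle g,\tilde u'\rangle\qquad\text{for all periodic }(u',\theta'). \tag{10}
$$

We normalize $\tilde u$ to mean zero. The stress $\sigma_a$ is the measure with weights $f_c\otimes l_c$ at the points $x_c$. The couple stress $M_a$ has weights $[(x_c-x_p)\times f_c]\,(x_c-x_p)$, summed over both disks of each contact with the force acting on that disk.

**Theorem 4.** *There are a subsequence and a bounded, symmetric, uniformly positive stiffness field $\mathbb C(x)$ such that, for every load $g$,*

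- *$\tilde u\to u$ weakly in $H^1$, where $-\mathrm{div}\,[\mathbb C:\varepsilon(u)]=g$;*
- *$\sigma_a\to\mathbb C:\varepsilon(u)$ and $M_a\to0$ weakly as measures.*

*Proof.* We follow the compactness method of Murat & Tartar (1997). Constants $A$ do not depend on $a$.

*Bounds.* Adding Eq. (1) along the boundary of a void $v$ gives, for any corner $p$,

$$
\int_v|\nabla\tilde u-\theta_pJ|^2\le A\sum_{c\in v}\big(|\delta_c|^2+a^2\varphi_c^2\big). \tag{11}
$$

Eq. (5) and Korn's inequality on the torus then yield

$$
\|\tilde u\|_{H^1}^2+a^2\sum_p\theta_p^2\le A\sum_c f_c\cdot\delta_c .
$$

So Eq. (10) has a unique solution, with energy at most $A\|g\|^2$. For continuous $\Phi$ we have $\limsup a^2\sum_c|\Phi(x_c)|^2\le A\int|\Phi|^2$. By Cauchy–Schwarz, every limit $\sigma$ of $\sigma_a$ therefore lies in $L^2$.

A diagonal argument over a countable dense set of loads gives one subsequence with limits $(u,\sigma)$ for all $g$. Also $a^2\sum_c|f_c|=O(a)$, so $M_a\to0$.

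*Balance.* Let $\chi$ and $\psi$ be smooth. In Eq. (10), the test field $u'=0$, $\theta_p'=\chi(x_p)$ has $\delta_c'=-\chi(x_c)Jl_c+O(a^2)$, and shows that $\sigma$ is symmetric. The test field $u_p'=\psi(x_p)$, $\theta'=0$ shows that $-\mathrm{div}\,\sigma=g$.

*Energy.* Mark the solution for a second load by a star, and test with $\chi(x_p)(u_p^*,\theta_p^*)$. Then

$$
\delta_c'=\chi(x_q)\,\delta_c^*+\big[\chi(x_q)-\chi(x_p)\big]\,w_p^*(x_c).
$$

We have $\tilde u^*\to u^*$ in $L^2$ and $a^4\sum_p(\theta_p^*)^2\to0$. Approximating $u^*$ by smooth fields shows that the second term contributes $\int u^*\cdot\sigma\nabla\chi$ in the limit. The right side of Eq. (10) tends to $\int\sigma:\nabla(\chi u^*)$. Hence

$$
\sum_c\chi(x_c)\,f_c\cdot\delta_c^*\to\int\chi\,\sigma:\varepsilon(u^*), \tag{12}
$$

and the left side is symmetric in the two loads.

*Local law.* Take equal loads and $\chi\ge0$. Lemma 2 has range $O(a)$, so Eq. (11) gives

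$$
\int\chi|\varepsilon(\tilde u)|^2\le A\sum_c\chi(x_c)f_c\cdot\delta_c+o(1).
$$

Lower semicontinuity and Eq. (12) yield $|\varepsilon(u)|^2\le A\,\sigma:\varepsilon(u)$ almost everywhere. The Cauchy–Schwarz estimate for $\sigma_a$, weighted by $\chi$, likewise gives $|\sigma|^2\le A\,\sigma:\varepsilon(u)$. Thus $|\sigma|\le A|\varepsilon(u)|$.

The linear map $g\mapsto u$ is symmetric and bounded below, so it is onto the mean-zero fields of $H^1$. Locally affine $u$ therefore define $\mathbb C(x)$. The pointwise bound, applied to the difference of an arbitrary $u$ and a locally affine one, gives $\sigma=\mathbb C(x):\varepsilon(u)$. Positivity follows from the first inequality, and symmetry from Eq. (12). ∎

## 7 SUMMARY AND CONCLUSION

Jamming makes the network of voids sparse enough for the rolling angles to be eliminated in a bounded number of local steps. This gives an exact strain formula in terms of contact deformations. It also proves that both true moduli are of the order of the mean-field value, uniformly over all jammed packings without exceptional voids. The continuum limit of these packings is classical, possibly anisotropic and inhomogeneous, and carries no couple stress.

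The bounds are not numerically tight. For fixed $\alpha$ and $\beta$, the least possible stiffness lies between $\exp[-O(L\log L)]$ and $O(1/L)$. Loose frictional packings with fewer than four contacts per disk are covered only by Theorem 2(a), whose hypothesis must be checked on the sample. We have not proved that any particular preparation protocol keeps $R$ bounded. Plastic flow and three dimensions are not treated.
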